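\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\colim}{colim}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\op}{\mathrm{o}}
\newcommand{\env}{\mathrm{e}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Der}{\mathbf{D}}
\newcommand{\Dsing}{\mathbf{D}_\mathrm{sg}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{introthm}{Theorem}
\newtheorem*{introcor}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
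\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{On Hom-finite singularity categories and Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Buchweitz, the singularity category of a finite dimensional Gorenstein algebra is Hom-finite. We prove a converse up to singular equivalence. A finite dimensional algebra over an algebraically closed field is linked to a Gorenstein algebra, by singular equivalences coming from adjoint pairs of tensor functors, if and only if its left and right singularity categories are Hom-finite and a finiteness obstruction in a Grothendieck group vanishes. Two such equivalences always suffice. The obstruction can be non-zero, even for an algebra which is singularly equivalent of Morita type with level to a self-injective algebra.
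\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite dimensional algebra over an algebraically closed field $k$, with singularity category $\Dsing(A)=\Der^b(\mathrm{mod}(A))/\perf(A)$. If $A$ is Gorenstein, Buchweitz \cite{Buch} identifies $\Dsing(A)$ with the stable category $\underline{\mathrm{MCM}}(A)$ of maximal Cohen--Macaulay modules. In particular $\Dsing(A)$ is \textit{Hom-finite}, that is, its morphism spaces are finite dimensional. The same holds for the opposite algebra $A^{\op}$.

For commutative local algebras the converse is a theorem of Avramov and Veliche \cite[Thm.~6.4]{AV}. In general it fails: a one-point extension leaves the singularity category unchanged but can destroy the Gorenstein property. One should therefore ask whether an algebra with Hom-finite singularity categories is \textit{singularly equivalent} to a Gorenstein algebra. X.-W.~Chen \cite[Thm.~5.2]{Chen11} answered this for algebras with radical square zero, where it suffices to delete sources and sinks from the quiver. Hom-finiteness for general algebras is studied in \cite{CLZZ}.

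We recall the equivalences that we use. Let $X$ be a complex of $B$-$A$--bimodules such that $X$ and $X^\vee:=\RHom_B(X,B)$ are perfect on both sides. They define an adjoint pair of functors between $\Dsing(A)$ and $\Dsing(B)$. If these are equivalences, we call $X$ an \textit{adjoint singular equivalence}. Such complexes were characterised by Dalezios \cite[Thm.~3.6]{Dal}, who proved that between Gorenstein algebras they yield singular equivalences of Morita type with level in the sense of Wang \cite{Wang}. Chen, Liu and Wang \cite{CLW} and Qin \cite{Qin} showed that the same holds for adjoint singular equivalences between arbitrary algebras; see also \cite{HQW}. Examples are standard derived equivalences and the following two reductions of an algebra $\Gamma$, due to Chen \cite{Chen14,Chen09}:
\begin{itemize}
\item[(R1)] passing to $\Gamma/J$, where $J$ is an ideal of finite projective dimension as a bimodule and $\Gamma/J\Lt_\Gamma\Gamma/J\cong\Gamma/J$;
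\item[(R2)] passing to $e\Gamma e$, where $e$ is an idempotent, $e\Gamma$ has finite projective dimension over $e\Gamma e$, and all left $\Gamma/\Gamma e\Gamma$--modules have finite projective dimension over $\Gamma$.
\end{itemize}

In this paper we determine which algebras can be made Gorenstein by such equivalences. The answer involves a new invariant. Let $\cT_A$ be the triangulated subcategory of the derived category of $A$--bimodules generated by the bimodules $M\otimes_kQ$, with $M$ a left module and $Q$ a projective right module. Let $\cF_A$ be its closure under direct summands. We show that $\Dsing(A)$ is Hom-finite if and only if there is a morphism $U\to A$, with $U\in\cF_A$, whose cone has finite injective dimension on the left. The class
\[
o(A):=[U]\in K_0(\cF_A)/K_0(\cT_A)
\]
does not depend on $U$. It is an analogue of Wall's finiteness obstruction. Our main result is the following.

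\begin{introthm}
For a finite dimensional algebra $A$ over an algebraically closed field, the following are equivalent.
\begin{itemize}
\item[(i)] $A$ is linked to a Gorenstein algebra by a finite chain of adjoint singular equivalences, taken in either direction.
\item[(ii)] There is a finite dimensional algebra $\Gamma$, with an ideal $J$ as in \textup{(R1)} and an idempotent $e$ as in \textup{(R2)}, such that $\Gamma/J\cong A$ and $e\Gamma e$ is Gorenstein.
\item[(iii)] $\Dsing(A)$ and $\Dsing(A^{\op})$ are Hom-finite, and $o(A)=0$.
\end{itemize}
In this case $A$ and $e\Gamma e$ are singularly equivalent of Morita type with level, and $\Dsing(A)\simeq\underline{\mathrm{MCM}}(e\Gamma e)$.
\end{introthm}

The main implication is (iii)$\Rightarrow$(ii). In contrast to the radical square zero case, we reach the Gorenstein algebra by enlarging $A$: it is a Hochschild extension of an iterated triangular extension of $A$. The condition $o(A)=0$ cannot be dropped, and this has the following consequence.

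\begin{introcor}
The $8$--dimensional algebra
\[
A=\begin{pmatrix}k[x]/(x^4)&k[y]/(y^2)\\0&k[y]/(y^2)\end{pmatrix},
\]
where $x$ acts on the upper right corner as $y$, is singularly equivalent of Morita type with level to the self-injective algebra $k[x]/(x^4)\times k[y]/(y^2)$. No chain of adjoint singular equivalences links $A$ to a Gorenstein algebra.
\end{introcor}

Thus adjoint singular equivalences generate a strictly finer relation on algebras than Wang's. We do not settle the question for arbitrary singular equivalences: we do not know whether every algebra with Hom-finite left and right singularity categories and $o(A)\neq0$ is singularly equivalent to a Gorenstein algebra.

The obstruction is constructed in Section~\ref{sec:defect}. The proofs of the Theorem and the Corollary are completed in \ref{proof_main} and \ref{proof_cor}.

\section{Preliminaries}

\subsection{Complexes of bimodules}\label{ss:complexes}
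The field $k$ is algebraically closed, algebras are finite dimensional, $D=\Hom_k(-,k)$ and $A^{\env}=A\otimes_kA^{\op}$. Modules are finitely generated left modules unless stated otherwise. Complexes are indexed cohomologically. We write $\Der^b(B,A)$ for the bounded derived category of $B$-$A$--bimodules. An unadorned $\otimes$ is the derived tensor product over the algebra that acts on both factors.

An object of $\Der^b(B,A)$ is \textit{left perfect}, \textit{right perfect} or \textit{biperfect} if it is perfect over $B$, over $A^{\op}$ or over both. A bounded complex of modules or bimodules is \textit{coperfect} if it has finite injective dimension as a complex of left modules.

We keep the categories $\cT_A\subseteq\cF_A$ of the introduction. Their objects are right perfect, and $\perf(A^{\env})\subseteq\cT_A$. If $X\in\Der^b(B,A)$ and $Y\in\Der^b(A,B)$ are right perfect, then $X\otimes-\otimes Y$ maps $\cT_A$ to $\cT_B$ and $\cF_A$ to $\cF_B$, as one checks on generators.

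A bimodule is \textit{triangular} if it has a finite filtration with quotients of the form $M\otimes_kQ$, where $Q$ is projective. Since $\RHom_{A^{\env}}(M\otimes_kA,-)\cong\RHom_A(M,-)$, we have
\begin{equation}\label{eq:ext}
\Ext^{\geq1}_{A^{\env}}(T,G)=0\quad\text{if $T$ is triangular and $G$ is left injective.}
\end{equation}
Let $\cI_A$ be the thick subcategory generated by $DA\otimes_kA$. By \eqref{eq:ext} it is equivalent to $\mathbf{K}^b(\add(DA\otimes_kA))$, so $\cI_A\subseteq\cT_A$. If $I\in\cI_A$, then $I\otimes Y$ is coperfect for every bounded complex $Y$. It lies in $\cI_A$ if $Y\in\Der^b(A,A)$ is right perfect.

\subsection{Syzygies and cosyzygies}\label{ss:syz}
There are canonical exact sequences of bimodules, both split on the right,
\[
0\to\Omega\to A\otimes_kA\to A\to0,\qquad 0\to A\to DA\otimes_kA\to C\to0 .
\]
Put $\Omega_m=\Omega^{\otimes m}[m]$ and $C_m=C^{\otimes m}[-m]$. The tensor powers of the connecting morphisms give $\omega_m\colon A\to\Omega_m$ and $\gamma_m\colon C_m\to A$, with $\Cone(\omega_m)\in\perf(A^{\env})$ and $\Cone(\gamma_m)\in\cI_A$. For modules $S$ and $W$ one has the standard formula
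\begin{equation}\label{eq:sg}
\Hom_{\Dsing(A)}(S,W[n])\cong\colim_m\Hom_{\Der(A)}(S,\Omega_m\otimes W[n]),
\end{equation}
see \cite{Buch}.

\subsection{Singular equivalences}
By \cite[Lemma~3.5]{Dal}, an object $V\in\Der^b(A,A)$ lies in $\perf(A^{\env})$ if and only if $V\otimes Y$ is perfect for every bounded complex $Y$. Hence, if $X\in\Der^b(B,A)$ and $X^\vee$ are biperfect, $X$ is an adjoint singular equivalence if and only if the cones of the unit $A\to X^\vee\otimes X$ and the counit $X\otimes X^\vee\to B$ are perfect over $A^{\env}$ and $B^{\env}$.

\begin{fact}\label{fact:level}
Let $X\in\Der^b(B,A)$ and $Y\in\Der^b(A,B)$ be biperfect, with $Y\otimes X\cong A$ in $\Dsing(A^{\env})$ and $X\otimes Y\cong B$ in $\Dsing(B^{\env})$. Then $A$ and $B$ are singularly equivalent of Morita type with level. In particular $\Dsing(A)\simeq\Dsing(B)$ and $\Dsing(A^{\op})\simeq\Dsing(B^{\op})$.
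\end{fact}

\begin{proof}
One replaces $X$ and $Y$ by high syzygies; see the proof of \cite[Thm.~3.1]{Qin}.
\end{proof}

\begin{fact}\label{fact:red}
The reductions (R1) and (R2) are adjoint singular equivalences. Moreover, (R1) applies to $J=\Gamma f\Gamma$ whenever $f$ is an idempotent, $f\Gamma f$ has finite global dimension, and $\Gamma f\Lt_{f\Gamma f}f\Gamma\to\Gamma f\Gamma$ is an isomorphism.
\end{fact}

\begin{proof}
This is known, see \cite[Sec.~3 and 4]{Qin}. For (R1) take $X=\Gamma/J$. The counit is invertible and the unit has cone $J[1]$. For (R2) take $X=e\Gamma$. The counit is again invertible. The cone of the unit at a bounded complex is bounded and killed by $e$, hence perfect. In particular $X^\vee=(X^\vee\otimes X)e$ is left perfect. In the last statement $f\Gamma f$ is perfect over its enveloping algebra, so $J\in\perf(\Gamma^{\env})$. Also $\Gamma/J\otimes J=0$, because $(\Gamma/J)f=0$.
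\end{proof}

\subsection{Directed algebras}\label{ss:directed}
An algebra $R$ is \textit{directed} if its quiver has no oriented cycles. It then has finite global dimension. Its indecomposable projective right modules $\Pi_1,\dots,\Pi_r$ have endomorphism ring $k$, and can be ordered so that $\Hom(\Pi_i,\Pi_j)=0$ for $i<j$. If $N$ is a right projective $\Lambda$-$R$--bimodule, the traces of $\Pi_1\oplus\dots\oplus\Pi_i$ in $N$ form a filtration by sub-bimodules, with quotients of the form $N_i\otimes_k\Pi_i$.

\section{The defect of an algebra}\label{sec:defect}

\begin{definition}
A \textit{defect} of $A$ is a morphism $U\to A$ in $\Der^b(A,A)$ with $U\in\cF_A$ and with coperfect cone.
\end{definition}

\begin{example}
If $A$ is Gorenstein, then $0\to A$ is a defect. If $A=\left(\begin{smallmatrix}B&M\\0&k\end{smallmatrix}\right)$ with $B$ self-injective, then the inclusion of the ideal $M$ is a defect, and $M\in\cT_A$.
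\end{example}

\begin{lemma}\label{lem:F}
Let $V\in\cF_A$, and let $U\in\Der^b(A,A)$ be right perfect.
\begin{itemize}
\item[(i)] For any $V\to U$, the composite $V\to U\to U\otimes\Omega_m$ is zero for $m\gg0$.
\item[(ii)] For any $U\to V$, the composite $U\otimes C_m\to U\to V$ is zero for $m\gg0$.
\item[(iii)] If $V$ is left perfect, then $V\in\perf(A^{\env})$.
\item[(iv)] If $V$ or $V\otimes DA$ is coperfect, then $V\in\cI_A$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) and (ii) we show that $\colim_m\Hom(V,U\otimes\Omega_m)$ and $\colim_m\Hom(U\otimes C_m,V)$ vanish. These are cohomological functors of $V$, so we may assume that $V=M\otimes_kA$ with $M$ a shifted module.

In (i) the terms are $\Hom_{\Der(A)}(M,U\otimes\Omega_m)$. The transition maps vanish, since for every $U'$ the multiplication $U'\otimes_kA\to U'$ splits on the left. In (ii), as $M\otimes_kA\cong\Hom_k(DA,M)$, the terms are $\Hom_{\Der(A)}(U\otimes C_m\otimes DA,M)$. By induction $C^{\otimes m}\otimes DA$ is an injective module. So $C_1\otimes C_m\otimes DA\to C_m\otimes DA$ is zero in $\Der(A)$, and the transition maps vanish again.

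Now apply (i) and (ii) to the identity of $V$. We see that $V$ is a summand of $V\otimes\Cone(\omega_m)[-1]$ and of $V\otimes\Cone(\gamma_m)$. Hence it lies in the thick subcategory generated by ${}_AV\otimes_kA$, and in the one generated by ${}_A(V\otimes DA)\otimes_kA$. This gives (iii) and (iv).
\end{proof}

The complex $Y$ in the next proof is a bimodule version of a construction in Krause's stable derived category \cite{Kra}.

\begin{proposition}\label{prop:G}
The following are equivalent.
\begin{itemize}
\item[(i)] $\Dsing(A)$ is Hom-finite.
\item[(ii)] There is an exact sequence $0\to A\xrightarrow{\eta}G\to Z\to0$ of right projective bimodules, with $G$ left injective and $Z\in\cF_A$.
\item[(iii)] $A$ has a defect.
\end{itemize}
\end{proposition}

\begin{proof}
(ii)$\Rightarrow$(iii). Take $Z[-1]\to A$.

(iii)$\Rightarrow$(i). Let $U\to A$ be a defect with cone $G$. By Lemma~\ref{lem:F}(i) we have $U\otimes\omega_m=0$ for $m\gg0$. So \eqref{eq:sg} equals $\colim_m\Hom(S,G\otimes\Omega_m\otimes W[n])$. The cone of $G\otimes\Omega_m\otimes W\to G\otimes\Omega_{m+1}\otimes W$ is a sum of copies of $G[m+1]$. As $G$ is coperfect, the system is eventually constant.

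(i)$\Rightarrow$(ii). Splicing the sequences of \ref{ss:syz} gives resolutions $P\to A$ and $A\to I$, with $P^{-m}=A\otimes_k\Omega^{\otimes m}$ and $I^m=DA\otimes_kC^{\otimes m}$. Let $Y$ be the direct sum totalisation of $I\otimes_AP$. Its terms are summands of infinite direct sums of copies of $DA\otimes_kA$.

For a module $W$, the complex $Y\otimes_AW$ is the union of the injective resolutions $I\otimes_AP^{>-m}\otimes_AW$ of the perfect complexes $P^{>-m}\otimes_AW$. So $P\otimes_AW\to Y\otimes_AW$ is a quasi-isomorphism. Thus $H^0(Y)=A$, and
\begin{equation}\label{eq:Y}
H^n(Y\otimes_AW)=0\ \text{ for } n\neq0,\qquad W\xrightarrow{\ \cong\ }H^0(Y\otimes_AW).
\end{equation}
For a module $S$ put $h^n(S,W)=H^n\Hom_A(S,Y\otimes_AW)$. Then
\begin{equation}\label{eq:h}
h^n(S,W)=H^n(\Hom_A(S,I)\otimes W)=\colim_m\Hom_{\Der(A)}(S,P^{>-m}\otimes W[n]).
\end{equation}
By \eqref{eq:sg}, the triangles $P^{>-m}\otimes W\to W\to\Omega_m\otimes W$ put $h^*(S,W)$ in a long exact sequence with $\Ext_A^*(S,W)$ and $\Hom_{\Dsing(A)}(S,W[*])$. Hence $h^n(S,W)$ is finite dimensional.

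We now make $Y$ degreewise finite. The functor $\Hom_A(DA,-)$ identifies the summands of sums of copies of $DA\otimes_kA$ with the projective $A^{\env}$--modules. Over an artinian ring, a complex of projectives is the sum of a contractible and a minimal complex. So we may replace $Y$ by a homotopy equivalent minimal complex, which affects neither \eqref{eq:Y} nor $h^*$. For simple $S$ and $W$, the complex $\Hom_A(S,Y\otimes_AW)$ now has zero differential, and the dimensions of its terms are the multiplicities of the indecomposable summands of the $Y^n$. Therefore each $Y^n$ is finite dimensional.

Put $G=\Coker(Y^{-1}\to Y^0)$ and $Z=G/A$. By \eqref{eq:Y} we have $\Tor_1^A(G,W)=0$, and $W\to G\otimes_AW$ is injective, for all $W$. So $G$ and $Z$ are right projective. As a complex of left modules $P$ is homotopy equivalent to $A$, hence $Y$ is homotopy equivalent to $I$. It follows that the identity of the left module $G$ factors through $I^0\oplus Y^1$. So $G$ is left injective.

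It remains to prove that $Z\in\cF_A$. By \eqref{eq:Y}, the complex $Y^{\geq1}\otimes_AW$ is an injective resolution of $Z\otimes W$, and it is exact in $W$. Hence $\Ext^n_A(S,Z\otimes W)\cong h^{n+1}(S,W)$ for $n\geq1$, compatibly with connecting maps. By \eqref{eq:h}, each element of $h^{n+1}(S,W)$ is killed by $W\to\Omega_m\otimes W$ for $m\gg0$. Applying this to the syzygies of $W$, we obtain
\[
\colim_m\Hom_{\Der(A)}(S,Z\otimes\Omega_m\otimes W[n])=0\qquad\text{for all }n\in\mathbb{Z}.
\]
For right perfect $V$ we have $\RHom_{A^{\op}}(DW,V\otimes DA)\cong V\otimes W$, and therefore
\[
\RHom_{A^{\env}}(S\otimes_kDW,V\otimes DA)\cong\RHom_A(S,V\otimes W).
\]
So $\colim_m\Hom(-,Z\otimes\Omega_m\otimes DA)$ vanishes on all shifts of simple bimodules, hence on $\Der^b(A,A)$. Evaluating at $Z\otimes DA$ gives $Z\otimes\omega_m\otimes DA=0$ for some $m$. Applying $\RHom_{A^{\op}}(DA,-)$ gives $Z\otimes\omega_m=0$. Thus $Z$ is a summand of $Z\otimes\Cone(\omega_m)[-1]\in\cT_A$.
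\end{proof}

\begin{lemma}\label{lem:unique}
If $U\to A$ and $U'\to A$ are defects, then there are morphisms $U\leftarrow U''\to U'$ with cones in $\cI_A$.
\end{lemma}

\begin{proof}
Let $G'$ be the cone of $U'\to A$. For $V\in\cF_A$ and $i\in\mathbb{Z}$ we have $\Hom(C_m\otimes V,G'[i])=0$ for $m\gg0$. Indeed, this holds for $V=M\otimes_kA$ since $G'$ is coperfect, and it passes to the thick closure. Put $U''=C_m\otimes U$ with $m$ large. The cone of $U''\to U$ is in $\cI_A$, and $U''\to U\to A$ factors through $U'$. The cone of the resulting morphism $U''\to U'$ lies in $\cF_A$, and is coperfect by the octahedral axiom. Now use Lemma~\ref{lem:F}(iv).
\end{proof}

So if $\Dsing(A)$ is Hom-finite, the class $o(A)=[U]\in K_0(\cF_A)/K_0(\cT_A)$ is well defined. By Thomason's theorem \cite[Thm.~2.1]{Tho}, an object of $\cF_A$ lies in the dense subcategory $\cT_A$ if and only if its class lies in the subgroup $K_0(\cT_A)$. Hence $o(A)=0$ if and only if some, equivalently every, defect has its source in $\cT_A$.

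\begin{proposition}\label{prop:inv}
Let $X\in\Der^b(B,A)$ be an adjoint singular equivalence, and assume that $\Dsing(A)\simeq\Dsing(B)$ is Hom-finite. Then $o(A)=0$ if and only if $o(B)=0$.
\end{proposition}

\begin{proof}
Let $U\to B$ be a defect with $U\in\cT_B$ and with cone $G$. The composite
\[
A\to X^\vee\otimes X\to X^\vee\otimes G\otimes X
\]
has its cone in $\cT_A$. The complex $G\otimes X$ is coperfect, since $X$ is left perfect. The functor $X^\vee\otimes-$ preserves coperfect complexes, since it sends $DB$ to $DX$ and $X$ is right perfect. Hence $o(A)=0$.

We used only that $X$ is biperfect and that the cone of its unit lies in $\cT_A$. For the converse we apply the argument to $X^\vee$. Its unit $B\to\RHom_A(X^\vee,X^\vee)\cong\RHom_B(X\otimes X^\vee,B)$ is the dual of the counit of $X$. Its cone lies in $\cI_B\subseteq\cT_B$, because $\RHom_B(B\otimes_kB,B)\cong DB\otimes_kB$.
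\end{proof}

The functor $G\otimes-$ of Proposition~\ref{prop:G} takes perfect complexes to coperfect ones. The hypothesis on $A^{\op}$ provides a functor in the other direction.

\begin{lemma}\label{lem:H}
Assume that $\Dsing(A^{\op})$ is Hom-finite.
\begin{itemize}
\item[(i)] There are a right projective bimodule $H$ and a map $\pi\colon H\to A$ with cone in $\cF_A$, such that $H\otimes DA$ is left projective.
\item[(ii)] If $A$ is coperfect, then $A$ is Gorenstein.
\item[(iii)] Let $\eta\colon A\to G$ be as in Proposition~\ref{prop:G}(ii). For some $j$ there is $\alpha\colon C_j\to H$ such that $\pi\alpha=\gamma_j$ and the cone of $C_j\xrightarrow{\alpha}H\to G\otimes H$ lies in $\cI_A$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Proposition~\ref{prop:G} for $A^{\op}$ gives an exact sequence $0\to A\to G'\to Z'\to0$ of left projective bimodules. Here $G'$ is right injective, and $Z'$ is in the thick subcategory generated by the bimodules $A\otimes_kN$. Put $H=\Hom_A(G',A)$. The kernel of the surjection $\pi\colon H\to A$ is $\RHom_A(Z',A)$. It lies in $\cF_A$, since $\RHom_A(A\otimes_kN,A)\cong DN\otimes_kA$. Finally $H\otimes DA\cong DG'$ is left projective.

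(ii) By (i), $H\otimes-$ takes coperfect complexes to perfect ones, so $H=H\otimes A$ is left perfect. Then $\Cone(\pi)\in\perf(A^{\env})$ by Lemma~\ref{lem:F}(iii). Thus $H\otimes DA$ and $\Cone(\pi)\otimes DA$ are perfect, and so is $DA$.

(iii) By Lemma~\ref{lem:F}(ii), the composite $C_j\to A\to\Cone(\pi)$ is zero for some $j$, which gives $\alpha$. The cones of $\alpha$ and of $H\to G\otimes H$ lie in $\cF_A$. Both $C_j\otimes DA$ and $G\otimes H\otimes DA$ are coperfect. So Lemma~\ref{lem:F}(iv) applies to the cone of the composite.
\end{proof}

The next lemma is where the vanishing of $o(A)$ will be used. Part (i) is an approximation argument in the style of Auslander and Buchweitz \cite{AB}.

\begin{lemma}\label{lem:tri}
\begin{itemize}
\item[(i)] For $U\in\cT_A$ and $n\gg0$, there are a triangular bimodule $T$ and a morphism $T[-n]\to U$ with cone in $\cI_A$.
\item[(ii)] If $T$ is triangular, then the left action $A\to\End_{A^{\op}}(T)$ factors through a directed subalgebra $R$.
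\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\cI_{<n}$ be the extension closure of the objects of $\add(DA\otimes_kA)[-i]$, $i<n$. We show that for all $n\gg0$ there is a triangle $T[-n]\to U\to I$ with $T$ triangular and $I\in\cI_{<n}$. For $U=M\otimes_kQ$ take $T=C^{\otimes n}\otimes U$. The property is stable under shifts.

Let $U'\to U\to U''\to U'[1]$ be a triangle, and let $(T',I')$ and $(T'',I'')$ be given for $U'$ and $U''$. By \eqref{eq:ext} the composite $T''[-n]\to U''\to U'[1]\to I'[1]$ is zero. So we get a compatible morphism $T''\to T'[1]$, which defines an extension $T$ of $T''$ by $T'$. The $3\times3$ lemma gives $T[-n]\to U$, whose cone is an extension of $I''$ by $I'$.

(ii) Fix a filtration of $T$ with non-zero quotients $M_i\otimes_kQ_i$. Let $R$ consist of the endomorphisms which preserve it and act on each quotient through $\End_k(M_i)$. The filtration splits on the right. So $R$ is a block triangular matrix algebra with diagonal blocks $\End_k(M_i)$, hence directed.
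\end{proof}

\section{Singular equivalences with Gorenstein algebras}

We will remove the defect by a Hochschild extension whose kernel $K$ satisfies $K\otimes K=0$. The following definition describes what is needed for this.

\begin{definition}\label{def:canc}
Let $\Lambda$ be an algebra and $R$ a directed algebra. Let $X$ and $Q$ be $\Lambda$-$R$--bimodules, with $X$ right projective and $Q$ left perfect. A morphism $\varphi\colon X[-d]\to Q$ in $\Der^b(\Lambda,R)$ is a \textit{cancelling morphism of degree $d$} if
\begin{itemize}
\item[(C1)] $\RHom_\Lambda(Q,X)=0$;
\item[(C2)] for every $Y\in\perf(\Lambda)$, the following composite has coperfect cone:
\[
\ev_Y\colon X[-d]\Lt_R\RHom_\Lambda(Q,Y)\xrightarrow{\varphi\otimes1}Q\Lt_R\RHom_\Lambda(Q,Y)\to Y.
\]
\end{itemize}
\end{definition}

\begin{remark}\label{rem:C2}
Condition (C2) makes sense for any morphism $\varphi$ in $\Der^b(\Lambda,R)$ with target $Q$, and it can be checked on generators of $\perf(\Lambda)$. If $\psi$ has coperfect cone, then $\varphi$ satisfies (C2) if and only if $\varphi\psi$ does. This is because $\RHom_\Lambda(Q,Y)$ is perfect over $R$.
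\end{remark}

\begin{proposition}\label{prop:exist}
Assume that $\Dsing(A)$ and $\Dsing(A^{\op})$ are Hom-finite and that $o(A)=0$. Then there is an algebra $\Lambda=\left(\begin{smallmatrix}A&E\\0&R\end{smallmatrix}\right)$, with $R$ directed, which has a cancelling morphism of degree at least $2$.
\end{proposition}

\begin{proof}
Take $G$ and $Z$ from Proposition~\ref{prop:G}, and $H$, $\pi$, $\alpha$ from Lemma~\ref{lem:H}. Since $o(A)=0$ we have $Z\in\cT_A$. Lemma~\ref{lem:tri} gives $n\geq1$, a morphism $T[-n]\to Z[-1]$ with $T$ triangular and cone in $\cI_A$, and a directed algebra $R$ with maps $A\to R\subseteq\End_{A^{\op}}(T)$.

\textit{Step 1: the algebra $\Lambda$.} The $A$-$R$--bimodule $P=\Hom_{A^{\op}}(T,A)$ is left projective, and $\Hom_A(P,-)\cong T\otimes_A-$. Put $M=R[1-n]\in\Der^b(A,R)$. The composite $M\Lt_RT=T[1-n]\to Z\to A[1]$ is adjoint to a morphism $f\colon M\to P[1]$ in $\Der^b(A,R)$.

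The object $W=\Omega_{n-1}\otimes H\otimes M$ is a right projective $A$-$R$--bimodule in degree zero. The morphism $b\colon H\otimes M\to W$ induced by $\omega_{n-1}$ has left perfect cone. The bimodules $A\otimes_k(\Omega^{\otimes i}\otimes H\otimes R)$ are projective. So by dimension shifting there is $g\colon W\to P[1]$ with $gb=f(\pi\otimes M)$. Let
\[
0\to P\to E\to W\to0
\]
be the extension of $A$-$R$--bimodules given by $g$, and put $\Lambda=\left(\begin{smallmatrix}A&E\\0&R\end{smallmatrix}\right)$.

We write $\Lambda$--modules as pairs $(Y,V)$ with a structure map $E\otimes_RV\to Y$, and call $Y$ the $A$--component. The injectives are the sums of summands of $(DA,DE)$ and $(0,DR)$. As $R$ has finite global dimension, all $(0,V)$ and $(DA,0)$ are coperfect. Hence a bounded complex over $\Lambda$ is coperfect if and only if its $A$--component is coperfect.

Define the $\Lambda$-$R$--bimodule $Q=(W,R)$ by the exact sequence
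\begin{equation}\label{eq:Q}
0\to(P,0)\to(E,R)\to Q\to0.
\end{equation}
The first two terms are left projective. So $Q$ is left perfect, and $(A,0)$ and $Q$ generate $\perf(\Lambda)$.

\textit{Step 2: a morphism satisfying \textup{(C2)}.} Put $X_0=C_j\otimes M$ and $a=b(\alpha\otimes M)\colon X_0\to W$, so that $ga=f(\gamma_j\otimes M)$. We claim that
\[
\varphi_0\colon(X_0,0)\xrightarrow{a}(W,0)\subseteq Q
\]
satisfies (C2). Let $G_0$ be the cone of the composite $C_j\otimes T[-n]\to T[-n]\to Z[-1]\to A$. There is a morphism $G_0\to G$ under $A$ with cone in $\cI_A$.

Let $Y$ be any $A$--module. By \eqref{eq:Q}, composition with $Q\to(P,0)[1]$ gives an isomorphism $T\otimes Y[-1]\cong\RHom_\Lambda(Q,(Y,0))$. The $A$--component of $Q\to(P,0)[1]$ is $g$. Since $ga=f(\gamma_j\otimes M)$, the $A$--component of $\ev_{(Y,0)}$ is, up to sign, the morphism $C_j\otimes T\otimes Y[-n]\to Y$ with cone $G_0\otimes Y$. For $Y=A$ this cone is coperfect.

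Next consider $\ev_Q$. We have $Q/(W,0)=(0,R)$, and $\RHom_\Lambda(Q,(0,R))\cong R$ is generated by the projection. So the identity of $Q$ gives a splitting
\[
\RHom_\Lambda(Q,Q)\cong R\oplus\RHom_\Lambda(Q,(W,0))
\]
in $\Der(R)$. On $A$--components, $\ev_Q$ is $a$ on the first summand and $\ev_{(W,0)}$ on the second. Its cone is therefore the cone of $X_0\xrightarrow{a}W\to G_0\otimes W$. To see that this is coperfect we may replace $G_0$ by $G$. The morphism then factors as
\[
C_j\otimes M\to G\otimes H\otimes M\xrightarrow{G\otimes b}G\otimes W.
\]
The first arrow has coperfect cone by Lemma~\ref{lem:H}(iii). So does the second, because $\Cone(b)$ is left perfect. The claim follows.

\textit{Step 3: achieving \textup{(C1)}.} As $W$ is right projective, the sequence of bimodules
\[
0\to P\otimes_RT\otimes_AG\to E\otimes_RT\otimes_AG\to W\otimes_RT\otimes_AG\to0
\]
is exact, and its last term is triangular by \ref{ss:directed}. By \eqref{eq:ext}, the evaluation map $P\otimes_RT\otimes_AG\to G$ extends to the middle term. The extension makes $\widetilde G=(G,T\otimes_AG)$ a right projective $\Lambda$-$A$--bimodule. For an $A$--module $Y$, the resolution \eqref{eq:Q} computes $\RHom_\Lambda(Q,\widetilde G\otimes Y)$ as the two-term complex $T\otimes G\otimes Y\to\Hom_A(P,G\otimes Y)$. Its differential is the canonical isomorphism. Hence
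\begin{equation}\label{eq:orth}
\RHom_\Lambda(Q,\widetilde G\otimes Y)=0.
\end{equation}

For $l\geq0$ consider the following morphisms in $\Der^b(\Lambda,R)$:
\begin{align*}
u&\colon(X_0,0)\to(G\otimes H\otimes M,0)\to\widetilde G\otimes H\otimes M,\\
v&\colon\widetilde G\otimes H\otimes C_l\otimes M\to\widetilde G\otimes H\otimes M.
\end{align*}
The cone of $u$ is coperfect by Lemma~\ref{lem:H}(iii). The cone of $v$ is coperfect because $\Cone(\gamma_l)\otimes M$ is coperfect and $G\otimes H\otimes-$ preserves injectives.

The source of $v$ has the form $X[-d]$, where $d=l+n-1$ and $X$ is a right projective $\Lambda$-$R$--bimodule. Choose $l$ so large that $d\geq2$ and $\Hom_{\Der(\Lambda)}(N,\Cone(u)[d])=0$ for all $\Lambda$--modules $N$. The filtration of $X$ in \ref{ss:directed} shows that there is no non-zero morphism $X[-d]\to\Cone(u)$ in $\Der^b(\Lambda,R)$. So $v=u\psi$ for some $\psi$, and $\psi$ has coperfect cone. Now $\varphi_0\psi\colon X[-d]\to Q$ satisfies (C1) by \eqref{eq:orth} and (C2) by Remark~\ref{rem:C2}.
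\end{proof}

Hochschild extensions are classified by classes of degree $2$, so we have to lower the degree.

\begin{lemma}\label{lem:lower}
If $\Lambda$ has a cancelling morphism of degree $d\geq3$, then $\Lambda^+=\left(\begin{smallmatrix}\Lambda&0\\D\Lambda&k\end{smallmatrix}\right)$ has one of degree $d-1$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:red}, restriction along $\Lambda^+\to\Lambda$ is fully faithful on derived categories and preserves perfect complexes. It also preserves injective modules. Let $L$ be the simple projective module at the new vertex and $I$ its injective hull. Then $I/L\cong\Lambda$, so $\Lambda$ and $I$ generate $\perf(\Lambda^+)$. For a complex $Y$ over $\Lambda$ we have
\[
\RHom_{\Lambda^+}(Y,I)=0,\qquad\RHom_{\Lambda^+}(I,Y)\cong Y.
\]
A cancelling morphism $\varphi\colon X[-d]\to Q$ is therefore still cancelling over $\Lambda^+$, the cone of $\ev_I$ being $I$.

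Let $X^+$ be the kernel of $I\otimes_kX\to\Lambda\otimes_kX\to X$. It is right projective, and $\RHom_{\Lambda^+}(Q,X^+)=0$. We also have
\[
\Ext^{d}_{\Lambda^+\otimes_kR^{\op}}(I\otimes_kX,Q)\cong\Ext^d_{R^{\op}}(X,Q)=0.
\]
So $\varphi$ factors as $X[-d]\to X^+[1-d]\to Q$. The first arrow has coperfect cone. By Remark~\ref{rem:C2} the second is a cancelling morphism.
\end{proof}

\begin{proposition}\label{prop:surgery}
Assume that $\Lambda$ has a cancelling morphism of degree $2$. Then there is an algebra $\Gamma$ which reduces to $\Lambda$ by \textup{(R1)}, and by \textup{(R2)} to an algebra $B$ of finite injective dimension as a left module over itself.
\end{proposition}

\begin{proof}
Let $\varphi\colon X[-2]\to Q$ be cancelling. The $R$-$\Lambda$--bimodule $N=\Hom_{R^{\op}}(X,R)$ is left projective. Put
\[
K=Q\otimes_RN\cong\RHom_{R^{\op}}(X,Q),
\]
a left perfect $\Lambda$--bimodule. As $Q$ is left perfect, (C1) gives
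\begin{equation}\label{eq:NQ}
N\Lt_\Lambda Q\cong\RHom_{R^{\op}}(\RHom_\Lambda(Q,X),R)=0.
\end{equation}
In particular $K\Lt_\Lambda Q=0$ and $K\Lt_\Lambda K=0$. By adjunction $\varphi$ corresponds to a morphism $\kappa\colon\Lambda\to K[2]$ in $\Der^b(\Lambda,\Lambda)$. Let
\[
0\to K\to B\to\Lambda\to0
\]
be the square-zero extension of algebras with Hochschild class $\kappa$.

\textit{Step 1: the complex $\Theta=\Lambda\Lt_B\Lambda$.} We have $H^0(\Theta)=\Lambda$ and $H^{-1}(\Theta)=K$. Suppose that $H^{-i}(\Theta)\neq0$ for some $i\geq2$, and take $i$ minimal. Since $K\Lt_\Lambda K=0$, there is a triangle $K\Lt_\Lambda\tau_{\leq-i}\Theta\to K\Lt_\Lambda\Theta\to K$. Hence
\[
H^{-i}(\Theta)=\Tor_i^B(\Lambda,\Lambda)\cong\Tor^B_{i-1}(K,\Lambda)=H^{1-i}(K\Lt_\Lambda\Theta)=0,
\]
a contradiction. So there is a triangle in $\Der^b(\Lambda,\Lambda)$,
\begin{equation}\label{eq:Theta}
K[1]\to\Theta\to\Lambda\xrightarrow{\pm\kappa}K[2].
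\end{equation}
To identify the last morphism, compute $\Theta$ by the bar complex with terms $\Lambda\otimes_kB^{\otimes_ki}\otimes_k\Lambda$. A linear section $s\colon\Lambda\to B$ maps the bar resolution of $\Lambda$ to it, compatibly with the differentials for $i\leq1$. The discrepancy for $i=2$ is the cocycle $s(a)s(b)-s(ab)$, which represents $\kappa$.

\textit{Step 2: $B$ is coperfect.} For a complex $Y$ over $\Lambda$ we have $\RHom_B(\Lambda,Y)\cong\RHom_\Lambda(\Theta,Y)$ and $\RHom_\Lambda(K,Y)\cong X\Lt_R\RHom_\Lambda(Q,Y)$. The morphism $\kappa$ is the composite of the coevaluation $\Lambda\to X\otimes_RN$ with $\varphi[2]\otimes_RN$. Therefore $\RHom_\Lambda(\kappa,Y)$ identifies with $\ev_Y$, and \eqref{eq:Theta} gives
\[
\RHom_B(\Lambda,Y)\cong\Cone(\ev_Y)\quad\text{in }\Der(\Lambda).
\]
By (C2) this is coperfect for $Y=\Lambda$ and $Y=K$. Hence $\RHom_B(\Lambda,B)$ is coperfect over $\Lambda$. Every simple $B$--module $S$ is a $\Lambda$--module, and
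\[
\RHom_B(S,B)\cong\RHom_\Lambda(S,\RHom_B(\Lambda,B))
\]
is bounded. So $B$ has finite injective dimension on the left.

\textit{Step 3: the algebra $\Gamma$.} Form the Morita ring
\[
\Gamma=\begin{pmatrix}B&Q\\N&R\end{pmatrix},
\]
where $Q\otimes_RN=K\to B$ is the inclusion and $N\otimes_BQ\to R$ is zero. It is associative because $K$ annihilates $Q$ and $N$. Let $e$ and $f$ be the idempotents belonging to $B$ and $R$.

The module $f\Gamma$ is projective over $R$, and $\Gamma f\otimes_Rf\Gamma\cong\left(\begin{smallmatrix}K&Q\\N&R\end{smallmatrix}\right)=\Gamma f\Gamma$. By Fact~\ref{fact:red}, (R1) reduces $\Gamma$ to $\Gamma/\Gamma f\Gamma=\Lambda$.

By \eqref{eq:NQ} and \eqref{eq:Theta} we have $\Lambda\Lt_BQ\cong\Theta\Lt_\Lambda Q\cong Q$. This has two consequences. First, $S\Lt_BQ\cong S\Lt_\Lambda Q$ is bounded for every simple right module $S$, so $Q$ and $e\Gamma=B\oplus Q$ are perfect over $B$. Second, $N\Lt_BQ\cong N\Lt_\Lambda Q=0$, so $\Gamma e\Lt_Be\Gamma\cong\Gamma e\Gamma$. It follows that $\Gamma e\Gamma$ and $\Gamma/\Gamma e\Gamma=R$ are left perfect over $\Gamma$. As $R$ has finite global dimension, $e$ satisfies the conditions of (R2).
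\end{proof}

\subsection{Proof of Theorem}\label{proof_main}
(ii)$\Rightarrow$(i) is Fact~\ref{fact:red}.

(i)$\Rightarrow$(iii). A Gorenstein algebra satisfies (iii), by \cite{Buch} and because it has the zero defect. Condition (iii) passes along adjoint singular equivalences in both directions, by Fact~\ref{fact:level} and Proposition~\ref{prop:inv}.

(iii)$\Rightarrow$(ii). Proposition~\ref{prop:exist} gives an algebra $\Lambda_d$ with a cancelling morphism of degree $d\geq2$. Repeated use of Lemma~\ref{lem:lower} gives algebras $\Lambda_{d-1},\dots,\Lambda_2$, and Proposition~\ref{prop:surgery} applied to $\Lambda_2$ gives $\Gamma$ and $B=e\Gamma e$. We obtain surjections
\[
\Gamma\to\Lambda_2\to\dots\to\Lambda_d\to A,
\]
each of type (R1) by Fact~\ref{fact:red}. Surjections of this type are closed under composition, since restriction along them is fully faithful on derived categories and preserves complexes that are perfect over the enveloping algebra. So $\Gamma\to A$ is of type (R1).

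By Facts~\ref{fact:level} and~\ref{fact:red}, $A$ and $B$ are singularly equivalent of Morita type with level. In particular $\Dsing(B^{\op})$ is Hom-finite. As $B$ is coperfect, Lemma~\ref{lem:H}(ii) shows that $B$ is Gorenstein. The last assertion of the Theorem follows from the same two Facts and \cite{Buch}. \qed

\subsection{Proof of Corollary}\label{proof_cor}
Put $A_1=k[x]/(x^4)$, $A_2=k[y]/(y^2)$ and $B=A_1\times A_2$. Let $e_1,e_2\in A$ be the diagonal idempotents, and let $V=e_1Ae_2$, an ideal with $A/V=B$. As a right module $V\cong e_2A$. The choice of this bimodule was suggested by Efimov's use of truncated polynomial algebras in \cite{Efi}, and the trace argument below goes back to Lenzing \cite{Len}.

We first show that $V\to A$ is a defect. The left module $A_2\cong D(e_2A)$ is injective, and $A_1$ embeds in $D(e_1A)$ with cokernel $DV\cong A_2$. So $A/V$ is coperfect. The two-term complex
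\[
L=\bigl(V\otimes_ke_2A\xrightarrow{\,x\otimes1-1\otimes y\,}V\otimes_ke_2A\bigr)
\]
in degrees $-1,0$ lies in $\cT_A$, and $H^0(L)=V$. Over $S=A_1\otimes_kA_2$, the module $V$ has a free resolution ending in
\[
S\xrightarrow{\,x^3+x^2y\,}S\xrightarrow{\,x-y\,}S,
\]
and the terms of $L$ are $S/(x^2)$. The projections in degrees $-1,0$ define a chain map from this resolution to $L$, which induces the identity on $H^0$. Hence $V$ is a direct summand of $L$ in $\Der^b(A,A)$, and $V\in\cF_A$.

Next we show that $o(A)\neq0$. For a right projective bimodule $U$, let $t(U)\in A/[A,A]\cong B$ be the Hattori--Stallings trace of left multiplication by $x$ on $U$. This is additive on short exact sequences. The right perfect complexes form the bounded derived category of the exact category of right projective bimodules, so $t$ defines a homomorphism on $K_0(\cF_A)$. It vanishes on each $M\otimes_kQ$, because $x$ acts nilpotently on $M$. But $t(V)=y\neq0$. Thus $o(A)=[V]\neq0$, and by the Theorem no chain of adjoint singular equivalences links $A$ to a Gorenstein algebra.

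Finally, let $X=B$ as a $B$-$A$--bimodule via $A\to B$, and let $Y=A$ as an $A$-$B$--bimodule via $B\subseteq A$. Both are biperfect, $X\otimes Y\cong B$, and $Y\otimes X\cong Ae_2\oplus A/Ae_2$ as bimodules. The extension $0\to Ae_2\to A\to A/Ae_2\to0$ is the pushout of $0\to V\to e_1A\to A/Ae_2\to0$ along the inclusion $V\to Ae_2$. By Lemma~\ref{lem:F}(i) this inclusion factors through $Ae_2\otimes\Cone(\omega_m)[-1]$ for some $m$. That complex lies in $\perf(A^{\env})$, since $Ae_2$ is left projective. So the extension splits in $\Dsing(A^{\env})$, that is, $Y\otimes X\cong A$ there. Fact~\ref{fact:level} completes the proof. \qed

\end{document}
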